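\documentclass[onecolumn,amssymb,nobibnotes,aps,pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Correspondence principle for a quartic oscillator at all times: sharp thresholds in temperature and resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum and Liouvillian distributions of a quartic oscillator coupled to a thermal phase-damping reservoir are compared over the entire time axis. Their largest $L^1$ distance is determined, with matching upper and lower bounds, as a function of the temperature, the coupling, the experimental resolution, and the mean number of quanta $\nu$. This gives a necessary and sufficient condition for the classical limit. At fine resolution the required temperature exceeds the known lower bound by a factor of order $\nu^{1/3}$. At coarse resolution a high temperature is not necessary. In the critical region the distance and the Wigner negativity converge to explicit integrals of an Airy function, and a single quadrature reveals the discrepancy. The threshold at perfect resolution is the same for every Hamiltonian that is a polynomial in the action with nonvanishing anharmonicity. For Markovian dephasing, correspondence at all times holds if and only if the phase diffusion rate satisfies $D\gg\hbar^{2/3}$.
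\end{abstract}

\maketitle

\section{Introduction}

Two mechanisms are commonly held responsible for classical behavior beyond the Ehrenfest time: decoherence \cite{zurek} and the finite resolution of the apparatus \cite{wiebe}. The quartic (Kerr) oscillator is a standard system in which to weigh one against the other, because its quantum and classical dynamics are both solvable \cite{milburn,faria,oliveira}. Angelo \cite{angelo} coupled it to the thermal phase-damping reservoir of Ref.~\cite{acf} and compared centroids and variances. He concluded that the classical limit needs a high temperature. Requiring that decoherence precede the first revival, he obtained
\begin{equation}\label{old}
\frac{k_BT}{\hbar\omega}>\frac{g_s}{2\Omega},
\end{equation}
where $g_s$ is the nonlinearity, $\Omega$ the coupling, and $\omega$ the reservoir frequency. The size of the system does not appear in this condition.

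Other work has compared whole distributions. Toscano, de Matos Filho, and Davidovich \cite{toscano} related their $L^1$ distance in a kicked oscillator to the parameter $\hbar^2D^{-3/2}$, with $D$ a diffusion coefficient. For nondegenerate Markovian diffusion, Hern\'andez, Ranard, and Riedel proved an error bound of order $t(\hbar^2D^{-3/2}+\hbar^{1/2})$ \cite{hrr}. They also showed, with a driven Hamiltonian, that the threshold $D\sim\hbar^{4/3}$ is sharp up to logarithms \cite{threshold}. Related theorems are given in Refs.~\cite{gz,li,smith}. These results concern long but finite times. They do not cover phase damping, which produces no diffusion in the action and, in the model of Ref.~\cite{angelo}, is not Markovian. For the Kerr oscillator with photon loss, Raza {\it et al.} \cite{raza} used a mean-field model and numerics to find an Airy-type negativity that disappears only if the loss rate grows with the amplitude. Negativity under dephasing was studied for squeezed states in Ref.~\cite{rosiek}. To my knowledge, no necessary and sufficient condition for correspondence at all times has been given for this oscillator.

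Such a condition is derived here, in two steps.

(i) Let $\Delta$ be the largest $L^1$ distance ever reached between the quantum and classical distributions, both observed with phase space resolution $\eps\hbar/2$. In Sec.~\ref{distance} it is proved, for large $\nu$ and $0\le\eps\le1$, that
\begin{equation}\label{law}
\min\{1,\Delta\}\asymp\min\left\{1,\ \frac{\nu}{\Sigma^3}+\frac1\Sigma+\frac{\kappa^2}{\Sigma^2}+e^{-\pi^2\sigma^2/2}\right\},
\qquad \Sigma^2\equiv\sigma^2+4\eps\nu .
\end{equation}
Here $\nu$ is the mean number of quanta, $\kappa\simeq0.44\,\Omega/g_s$, and $\sigma=\kappa/\sinh(\hbar\omega/2k_BT)$. The sign $\asymp$ means that the ratio of the two sides lies between two positive absolute constants. Coarser resolutions are treated as well.

(ii) In Sec.~\ref{transition} this law is turned into a criterion that replaces \eqref{old}, and the limit of $\Delta$ at the threshold is computed exactly. The analysis is then extended to other anharmonic oscillators and to Markovian dephasing.

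\section{The model}
\label{model}

The Hamiltonian is that of Ref.~\cite{angelo}. In terms of the actions $I=(q^2+p^2)/2$ of the system and $I_k$ of the reservoir oscillators,
\begin{equation}\label{H}
H=\omega_sI+g_sI^2+\omega\sum_{k=1}^NI_k+I\sum_{k=1}^Ng_kI_k,\qquad
g_k=\frac{\Omega}{\sqrt N}\,e^{-\pi(k-N/2)^2/2N^2},
\end{equation}
with $g_s>0$. Quantization replaces each action by $\hbar(\hat n+\frac12)$. Time is measured by $\tau=\hbar g_st$. The reservoir starts in equilibrium at temperature $T=1/k_B\beta>0$, and the system starts in a coherent state of real amplitude $a=\sqrt\nu$. The classical initial density is the Wigner function of this joint state. Points of phase space are written as
\begin{equation}
\alpha=\frac{q+ip}{\sqrt{2\hbar}}=re^{i\theta}=a+u+iw,\qquad \zeta\equiv|\alpha-a|,
\end{equation}
and $\|F\|_1=\int|F|\,d^2\alpha$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. It is assumed throughout that $\nu\ge\nu_0$, with $\nu_0$ a sufficiently large absolute constant.

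Every $I_k$ is conserved. In both theories the reservoir therefore only rotates the system, by the angle $\tau\sum_kg_kI_k/\hbar g_s$. The variables $I_k/\hbar$ are independent, and their mean $\frac12\coth(\beta\hbar\omega/2)$ is the same in the two theories. Their variance is $\frac14\sinh^{-2}(\beta\hbar\omega/2)$ in the quantum case and $\frac14\coth^2(\beta\hbar\omega/2)$ in the classical one. A common rotating frame removes $\omega_s$ and the mean rotation.

As $N\to\infty$ one has $\max_kg_k\to0$ and $\sum_kg_k^2\to G_2^2$, with $G_2\simeq0.89\,\Omega$. By the central limit theorem the remaining angle becomes $\tau Y$, where $Y$ is a centered Gaussian variable. Its variance is $\sigma^2$ in the quantum theory and $\sigma_L^2$ in the Liouvillian one, with
\begin{equation}\label{sigma}
\kappa=\frac{G_2}{2g_s},\qquad \sigma=\frac{\kappa}{\sinh(\beta\hbar\omega/2)},\qquad \sigma_L^2=\sigma^2+\kappa^2 .
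\end{equation}
Rotations act continuously on $L^1$, so the reduced distributions converge in $L^1$ at each time. This thermodynamic limit, which also underlies \eqref{old}, is always taken first. The decoherence time of Ref.~\cite{angelo} is $\sqrt2/\sigma$, and \eqref{old} is the high-temperature form of $\sigma>\sqrt2/\pi$. In the estimates below, $\sigma>0$ and $\kappa\ge0$ are treated as independent parameters.

To describe the apparatus, define for complex $B$ and $\mathrm{Re}\,s>0$
\begin{equation}
\G_{B,s}(\alpha)=\frac{2}{\pi s}\exp\left[-\frac2s(\alpha-B)(\alpha^*-B)\right].
\end{equation}
The initial distribution is $\G_{a,1}$. A resolution $\eps\hbar/2$ is modelled by convolution with $\G_{0,\eps}$. This adds the variance $\eps\hbar/2$ to $q$ and to $p$, commutes with rotations, and sends $\G_{B,s}$ to $\G_{B,s+\eps}$. Let $W_\tau$ and $f_\tau$ be the reduced Wigner function and the reduced classical density after this convolution. Thus $W_\tau$ is the Wigner function itself for $\eps=0$ and the Husimi function for $\eps=1$. Intermediate values occur in homodyne tomography with imperfect detectors \cite{leonhardt}. The quantity of interest is
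\begin{equation}
\Delta=\sup_{\tau\ge0}\|W_\tau-f_\tau\|_1 .
\end{equation}
It is the largest error that the classical theory ever makes in the mean of a phase space function bounded by one.

By \eqref{sigma}, raising $T$ adds the same independent Gaussian rotation to both theories. Averaging over rotations or translations cannot increase an $L^1$ norm. Hence $\Delta$ is a nonincreasing function of $T$ and of $\eps$.

\section{Analytical results}
\label{results}

Unless otherwise stated, $0\le\eps\le1$, and the abbreviations $s=1+\eps$, $\eta=\eps/s\le\frac12$, and $\G=\G_{a,s}$ are used. The projector onto the angular harmonic $e^{-im\theta}$ is
\begin{equation}
(\Pi_mF)(\alpha)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{im\phi}F(\alpha e^{i\phi}),\qquad \|\Pi_mF\|_1\le\|F\|_1 .
\end{equation}
The harmonics evolve independently, which is the basis of the known exact solutions \cite{milburn,faria}. Here the solutions are arranged so that $m$ and $\tau$ enter only through $x=m\tau$.

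\subsection{Quantum results}

With $c_n=e^{-\nu/2}a^n/\sqrt{n!}$, the reduced density matrix is
\begin{equation}\label{rho}
\rho_{nn'}=c_nc_{n'}\,e^{-ix(n+n'+1)}\,e^{-\sigma^2x^2/2},\qquad x=(n-n')\tau .
\end{equation}
The elements with $n-n'=m$ make up the $m$th harmonic of the Wigner function. Apart from the last factor, they coincide with those of $e^{-ix}|ae^{-ix}\rangle\langle ae^{ix}|$. For coherent states, the Wigner function of $|\alpha_1\rangle\langle\alpha_2|$ is
\begin{equation}\label{dyad}
\frac2\pi\,\langle\alpha_2|\alpha_1\rangle\,e^{-2(\alpha-\alpha_1)(\alpha^*-\alpha_2^*)} .
\end{equation}
It follows that
\begin{equation}\label{Q}
\Pi_mW_\tau=e^{-\sigma^2x^2/2}\,\Pi_mQ_x\big|_{x=m\tau},\qquad
Q_x=A_Q(x)\,\G_{ae^{-ix},\,s},\qquad A_Q(x)=e^{-ix+\nu(e^{-2ix}-1)} .
\end{equation}
Two properties will be needed:
\begin{equation}\label{Qmod}
|Q_x|=e^{-2\eta\nu\sin^2x}\,\G_{a\cos x,\,s},\qquad Q_{x+\pi}(\alpha)=-Q_x(-\alpha).
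\end{equation}
The second one expresses the revivals.

\subsection{Liouvillian results}

The closed classical flow is $\alpha\mapsto\alpha e^{-2i\tau|\alpha|^2}$. It multiplies the $m$th harmonic by $e^{-2ix|\alpha|^2}$. Completing the square gives
\begin{equation}
e^{-2ix|\alpha|^2}\G_{a,1}=A_L(x)\,\G_{a/(1+ix),\,1/(1+ix)},\qquad A_L(x)=\frac{e^{-2i\nu x/(1+ix)}}{1+ix}.
\end{equation}
After the convolution with $\G_{0,\eps}$ one finds
\begin{equation}\label{L}
\Pi_mf_\tau=e^{-\sigma_L^2x^2/2}\,\Pi_mL_x\big|_{x=m\tau},\qquad
L_x=\frac{2}{\pi(s+i\eps x)}\exp\left[-2\,\frac{\zeta^2+ix(|\alpha|^2+\eps\nu)}{s+i\eps x}\right].
\end{equation}
The real part of the exponent is $-2[s\zeta^2+\eps x^2(|\alpha|^2+\eps\nu)]/(s^2+\eps^2x^2)$. Since $\zeta^2+|\alpha|^2\ge\nu/2$, this gives
\begin{equation}\label{Lmod}
|L_x|\le\exp\left[-\frac{\zeta^2+\frac12\eps\nu\min\{x^2,1\}}{4+x^2}\right].
\end{equation}

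\subsection{Comparison of the two solutions}

The two solutions share a fast phase. With $\varpi(\alpha)=2\nu+4au/s$, write $e^{ix\varpi}Q_x=\G e^{\Phi_Q}$ and $e^{ix\varpi}L_x=\G e^{\Phi_L}$. Equations \eqref{Q} and \eqref{L} give, exactly,
\begin{subequations}\label{Phi}
\begin{align}
\Phi_Q&=-ix+\nu\Big[e^{-2ix}-1+2ix-\frac2s(1-e^{-ix})^2\Big]+\frac{4au}{s}\,(e^{-ix}-1+ix),\\
\Phi_L&=-\ln(1+i\eta x)-\frac{\eta\varpi x^2+2ix\zeta^2/s^2}{1+i\eta x}.
\end{align}
\end{subequations}
Put $\Phi_{Q,L}=-2\eta\nu x^2+R_{Q,L}$. For $|x|\le2$, each $R$ is a combination of $\nu x^3$, $aux^2$, $x$, and $x\zeta^2$. The coefficients are smooth functions of $(x,\eps)$ on the compact set $[-2,2]\times[0,1]$. Using $2a|x|\le\nu x^2+1$, one obtains
\begin{equation}\label{R}
|R|\le C(\nu|x|^3+|x|)(1+\zeta^2),\qquad |\partial_xR|\le C(\nu x^2+1)(1+\zeta^2).
\end{equation}
At $x=0$ the coefficient of $\nu x^3$ is $i(\frac43-\frac2s)$ in $R_Q$ and $2i\eta^2$ in $R_L$. Evaluating the other coefficients in the same way yields
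\begin{equation}\label{diff}
R_Q-R_L=-ib\nu x^3-\frac2s(1-2\eta)\,aux^2+\frac{ix}{s}\Big(\frac{2\zeta^2}{s}-1\Big)+O\big((\nu x^4+x^2)(1+\zeta^2)\big),
\end{equation}
where $b=\frac23-2\eta(1-\eta)\ge\frac16$.

\subsection{Elimination of the time}
\label{time}

Call $F(x,\alpha)$ a {\em symbol} of a family $U_\tau$ if $\Pi_mU_\tau=\Pi_mF(m\tau,\cdot)$ for all $m$ and $\tau$. Write
\begin{equation}
F(x,\alpha)=\int e^{-ixy}\hat F(y,\alpha)\,dy,\qquad \|F\|_*\equiv\iint|\hat F(y,\alpha)|\,dy\,d^2\alpha .
\end{equation}
When $\|F\|_*$ is finite,
\begin{equation}\label{rep}
U_\tau(\alpha)=\int\hat F(y,\alpha e^{i\tau y})\,dy,\qquad\text{and hence}\qquad \sup_\tau\|U_\tau\|_1\le\|F\|_* .
\end{equation}
The first equality holds because its two sides have the same harmonics. It displays $U_\tau$ as a superposition of rigidly rotating components, and for this reason the bounds below do not grow with time. The norm $\|F\|_*$ is unchanged by translations in $x$, by $\alpha\to-\alpha$, and by multiplication by $e^{ix\varpi(\alpha)}$.

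Let $\Lambda=1+\zeta+\Sigma|x|$, with $\Sigma$ as in \eqref{law}. The Cauchy--Schwarz inequality with weight $\Sigma^2+y^2$ and Plancherel's theorem give the Carlson--Beurling bound
\[
\Big(\int|\hat F|\,dy\Big)^2\le\frac\Sigma2\int\big(|F|^2+\Sigma^{-2}|\partial_xF|^2\big)\,dx .
\]
Now $\int\Lambda^{-6}dx=\frac25\Sigma^{-1}(1+\zeta)^{-5}$, and $(1+\zeta)^{-5/2}$ is integrable over the plane. Therefore
\begin{equation}\label{env}
|F|+\Sigma^{-1}|\partial_xF|\le K\Lambda^{-3}\quad\Longrightarrow\quad\|F\|_*\le CK .
\end{equation}

\section{The quantum-classical distance}
\label{distance}

It is convenient to define $E(x)=\nu x^3+x+\kappa^2x^2$ for $x>0$. The first three terms in \eqref{law} add up to $E(1/\Sigma)$.

\subsection{Upper bound}
\label{upper}

One may assume $\sigma\ge1$ and $\Sigma^3\ge\nu$, since otherwise the right side of \eqref{law} is at least $e^{-\pi^2/2}$. Then $\Sigma\ge2$ and $a\le\Sigma^2$. A symbol of $W_\tau-f_\tau$ is
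\[
e^{-\sigma^2x^2/2}Q_x-e^{-\sigma_L^2x^2/2}L_x .
\]
Fix a smooth function $\chi\ge0$, supported in $[-2,2]$, such that $\sum_j\chi(x-j\pi)=1$. It equals one on $[-1,1]$. It splits the symbol into a central part, the quantum revivals $j\ne0$, and a classical tail.

{\em Central part.} For $|x|\le2$ one has $2\eta\sin^2x\ge\eps x^2/5$. Moreover $\zeta\le|\alpha-a\cos x|+ax^2/2$, so that $\Lambda\le C(1+|\alpha-a\cos x|)(1+\Sigma^2x^2)$. By \eqref{Qmod}, for every $k$,
\begin{equation}\label{Qenv}
|Q_x|\le C_k\,\Lambda^{-k}(1+\Sigma^2x^2)^k\,e^{-\eps\nu x^2/5}.
\end{equation}
Set $\Psi_1=\Phi_Q-\sigma^2x^2/2$, $\Psi_2=\Phi_L-\sigma_L^2x^2/2$, and $F_{1,2}=\G e^{\Psi_{1,2}}$. Equations \eqref{Lmod}, \eqref{R}, and \eqref{Qenv} give, for $|x|\le2$,
\begin{equation}\label{hyp}
|F_{1,2}|\le C_k\Lambda^{-k},\qquad|\partial_x\Psi_1|\le C\Sigma\Lambda^4,\qquad
|\Psi_1-\Psi_2|+\Sigma^{-1}|\partial_x(\Psi_1-\Psi_2)|\le K\Lambda^5,
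\end{equation}
with $K=CE(1/\Sigma)$. Furthermore,
\[
|F_1-F_2|\le|\Psi_1-\Psi_2|\,(|F_1|+|F_2|),\qquad
\partial_x(F_1-F_2)=(F_1-F_2)\,\partial_x\Psi_1+F_2\,\partial_x(\Psi_1-\Psi_2).
\]
By \eqref{env}, any pair of functions that obeys \eqref{hyp} thus satisfies
\begin{equation}\label{central}
\|\chi\,(F_1-F_2)\|_*\le CK .
\end{equation}

{\em Revivals.} Let $v_j(x)=e^{-\sigma^2(x+j\pi)^2/2}$. By \eqref{Qmod}, the $j$th piece has the same norm as $\chi v_j\G e^{\Phi_Q}$. On $[-2,2]$ one has $|v_j'|\le6\sigma^2|j|v_j$ and $|\partial_x\Phi_Q|\le C\Sigma\Lambda^4$. By \eqref{env} and \eqref{Qenv} with $k=7$, this norm is at most
\[
C\Big(1+\frac{\sigma^2|j|}{\Sigma}\Big)\max_{|x|\le2}\Big[v_j(x)\,(1+\Sigma^2x^2)^7e^{-\eps\nu x^2/5}\Big].
\]
If $\sigma^2>\Sigma$, then $v_j\le e^{-\Sigma j^2/2}$ because $|x+j\pi|\ge|j|$. The sum over $j\ne0$ is then at most $C\Sigma^{15}e^{-\Sigma/2}\le C/\Sigma$. If $\sigma^2\le\Sigma$, then $\eps\nu\ge\Sigma^2/8$ and
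\[
v_{\pm1}\le e^{-\pi^2\sigma^2/2}e^{\pi\Sigma|x|},\qquad v_j\le e^{-2\sigma^2j^2}\quad(|j|\ge2).
\]
The Gaussian $e^{-\Sigma^2x^2/40}$ absorbs the factors that grow with $\Sigma|x|$, and the sum is at most $Ce^{-\pi^2\sigma^2/2}$.

{\em Classical tail.} Here $|x|\ge1$. For $X\ge0$ one has $X/5x^2+x^2/4\ge\sqrt{X/5}$. With $X=\zeta^2+\eps\nu/2$ and $\sigma_L\ge1$, Eq.~\eqref{Lmod} gives
\[
e^{-\sigma_L^2x^2/2}|L_x|\le e^{-\sqrt{X/5}-\sigma_L^2x^2/4}\le e^{-c(\zeta+\Sigma+\sigma_L+|x|)} .
\]
Since $\nu\le\Sigma^3$, the logarithmic derivative of $e^{-\sigma_L^2x^2/2}L_x$ is bounded by a polynomial in $\zeta$, $\Sigma$, $\sigma_L$, and $|x|$. By \eqref{env}, the tail has norm at most $C/\Sigma$.

Adding the three contributions and using \eqref{rep},
\begin{equation}\label{up}
\Delta\le C\big[E(1/\Sigma)+e^{-\pi^2\sigma^2/2}\big]\qquad(\sigma\ge1,\ \Sigma^3\ge\nu).
\end{equation}

\subsection{Lower bound}
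\label{lower}

No restriction on $\sigma$ or $\Sigma$ is made now. Let $E_0$ be a small absolute constant, and take $x>0$ with $\eps\nu x^2\le1$ and $E=E(x)\le E_0$. Define $J_x=Q_x-e^{-\kappa^2x^2/2}L_x$. By \eqref{R},
\begin{equation}\label{J}
e^{ix\varpi}J_x=e^{-2\eta\nu x^2}\,\G\left[R_Q-R_L+\frac{\kappa^2x^2}{2}+O\Big(E^2(1+\zeta^2)^2e^{CE(1+\zeta^2)}\Big)\right].
\end{equation}
Since $\G\le e^{-\zeta^2}$, the remainder has $L^1$ norm $O(E^2)$ when $E_0$ is small. In particular, $\|J_x\|_1\le CE$.

For an integer $1\le m\le a$, put $\mu=m/a$ and consider
\[
\psi=e^{im\theta}\exp\Big\{ix\Big[2\nu+\frac{4a}{s}(r-a)\Big]+i(r-a)\Big\}.
\]
This function has modulus one and satisfies $\int\psi F=\int\psi\,\Pi_mF$. For $\theta\in(-\pi,\pi]$ one has
\[
|r-a-u|\le C\zeta^2/a,\qquad|\theta-w/a|\le C\zeta^2/\nu .
\]
These inequalities follow from Taylor's theorem when $\zeta\le a/2$ and are immediate otherwise. Hence
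\[
\psi e^{-ix\varpi}=e^{i(u+\mu w)}+O\big((x+1/a)\zeta^2\big).
\]
Under $\G$, the variables $u$ and $w$ are independent Gaussians of variance $s/4$. The integrals of $1$, $u$, and $\zeta^2$ against $\G e^{i(u+\mu w)}$ are $e^{-s(1+\mu^2)/8}$ times $1$, $is/4$, and $s/2-s^2(1+\mu^2)/16$, respectively. Equations \eqref{diff} and \eqref{J} then give
\begin{equation}
\int\psi J_x\,d^2\alpha=e^{-2\eta\nu x^2-s(1+\mu^2)/8}\left\{\frac{\kappa^2x^2}{2}-i\left[b\nu x^3+\frac{1-2\eta}{2}\,ax^2+\frac{1+\mu^2}{8}\,x\right]\right\}+O\Big(E^2+\frac Ea\Big).
\end{equation}
All terms in the square bracket are nonnegative, so no cancellation occurs. For $E_0$ small and $\nu_0$ large,
\begin{equation}\label{one}
cE(x)\le\|\Pi_mJ_x\|_1\le\|J_x\|_1\le CE(x).
\end{equation}
Take $m=1$ and choose $\tau=x\le1/\Sigma$ such that $E(x)=\min\{E_0,E(1/\Sigma)\}$. Then $\eps\nu x^2\le1$ and $e^{-\sigma^2x^2/2}\ge e^{-1/2}$, so that
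\begin{equation}\label{low}
\Delta\ge c\min\{1,E(1/\Sigma)\}.
\end{equation}

It remains to account for the revival. At $m=1$ and $\tau=\pi$,
\[
\Delta\ge e^{-\pi^2\sigma^2/2}\big(\|\Pi_1Q_\pi\|_1-\|L_\pi\|_1\big).
\]
By \eqref{Qmod}, $\|\Pi_1Q_\pi\|_1\ge|\int e^{i\theta}\G\,d^2\alpha|\ge1-C/a\ge\frac34$. By \eqref{Lmod}, $\|L_\pi\|_1\le\frac14$ once $\eps\nu$ exceeds an absolute constant, and then $\Delta\ge\frac12e^{-\pi^2\sigma^2/2}$. For smaller $\eps\nu$ one has $\Sigma\le\sigma+C$. In that case $e^{-\pi^2\sigma^2/2}\le C\min\{1,1/\Sigma\}$, and \eqref{low} already suffices. Together with \eqref{up}, this proves the main estimate.

\medskip\noindent{\bf Result 1.} {\em The two-sided law \eqref{law} holds, with absolute constants, for all $\nu\ge\nu_0$, $\sigma>0$, $\kappa\ge0$, and $0\le\eps\le1$.}

\subsection{Coarse resolution}
\label{coarse}

Let now $1\le\eps\le\nu$, a range that extends to resolutions comparable with the orbit itself. The function $\psi=(\alpha/a)e^{-|\alpha|^2/\nu}$ is bounded by one and selects $m=1$. Its convolution with $\G_{0,\eps}$ is
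\[
\psi_\eps=\varrho^2\,\frac\alpha a\,e^{-\varrho|\alpha|^2/\nu},\qquad\varrho=\Big(1+\frac{\eps}{2\nu}\Big)^{-1}\in\Big[\frac23,1\Big].
\]
It has Lipschitz constant at most $C/a$, and $|\psi_\eps(\pm a)|\ge c$. Before smoothing, $|Q_x|=\G_{a\cos x,1}$ and $|L_x|=\G_{a,1}$, and the integrals of $Q_x$ and $L_x$ are $A_Q$ and $A_L$. Moving the convolution onto $\psi$ therefore gives
\[
\int\psi\,(W_\tau-f_\tau)\,d^2\alpha=e^{-\sigma^2\tau^2/2}A_Q(\tau)\,\psi_\eps(a\cos\tau)-e^{-\sigma_L^2\tau^2/2}A_L(\tau)\,\psi_\eps(a)+O(1/a).
\]
At $\tau=\pi$ one has $|A_Q|=1$ and $|A_L|\le e^{-\nu}$. At $\tau=(\sigma^2+\nu)^{-1/2}$ both amplitudes equal $e^{-2i\nu\tau-2\nu\tau^2}+O(1/a)$, and $\psi_\eps(a\cos\tau)=\psi_\eps(a)+O(1/\nu)$. These two times give a lower bound. Monotonicity in $\eps$ and Result 1 at $\eps=1$ give an upper bound. Altogether,
\begin{equation}\label{coarselaw}
c\min\{1,\Xi\}-\frac{C}{\sqrt\nu}\le\min\{1,\Delta\}\le C\,\Xi+\frac{C}{\sqrt\nu},\qquad
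\Xi=\frac{\kappa^2}{\sigma^2+\nu}+e^{-\pi^2\sigma^2/2}.
\end{equation}

\section{The quantum to classical transition}
\label{transition}

In this section $\nu\to\infty$, and the temperature, the coupling, and the resolution may depend on $\nu$ in any way. The notation $A\gg B$ means $A/B\to\infty$.

\subsection{Temperature and resolution}

Equations \eqref{law} and \eqref{coarselaw} decide when the classical limit exists.

\medskip\noindent{\bf Result 2.} {\em Let $0\le\eps\le\nu$ and $\bar\eps=\min\{\eps,1\}$. Then $\Delta\to0$ if and only if}
\begin{equation}\label{iff}
\sigma\gg1\qquad\text{and}\qquad\sigma^2+\bar\eps\nu\gg\nu^{2/3}+\kappa^2 .
\end{equation}

The first condition says that the reservoir must suppress the revivals, a task in which coarse-graining cannot replace it. In the second condition, reservoir and apparatus are interchangeable. Two regimes follow.

For fine resolution, $\eps=O(\nu^{-1/3})$, the criterion reads $\sigma\gg\nu^{1/3}$ and $\sigma\gg\kappa$. By \eqref{sigma} this is equivalent to
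\begin{equation}\label{new}
\frac{k_BT}{\hbar\omega}\gg\max\left\{1,\ \frac{g_s}{\Omega}\,\nu^{1/3}\right\}.
\end{equation}
Condition \eqref{old} is thus insufficient for the distributions to agree, even when $k_BT\gg\hbar\omega$. For fixed couplings and a fixed classical action $I_0=\hbar\nu$, the critical temperature scales as $\hbar^{2/3}$ rather than $\hbar$.

For $\bar\eps\nu\gg\nu^{2/3}+\kappa^2$, only the condition $\sigma\gg1$ remains. It states that the decoherence time is much shorter than the revival time. In this form the principle proposed in Ref.~\cite{angelo} is necessary and sufficient for the whole distribution. A high temperature, however, is not required. For example, take $\eps=1$, $\kappa=\nu^{1/4}$, and $\sinh(\beta\hbar\omega/2)=\nu^{1/8}$. Then $\Delta\to0$ although $k_BT/\hbar\omega\to0$.

\subsection{The critical region}
\label{critical}

Suppose that
\begin{equation}\label{scaling}
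\sigma\to\infty,\qquad\Sigma/\nu^{1/3}\to\lambda\in(0,\infty),\qquad\kappa/\Sigma\to\gamma\in[0,\infty).
\end{equation}
Then $\eps=O(\nu^{-1/3})$. Compare the symbols of $W_\tau$ and $f_\tau$ with, respectively,
\begin{equation}\label{models}
\G\,e^{-2ix|\alpha|^2-\Sigma^2x^2/2-2i\nu x^3/3}\qquad\text{and}\qquad\G\,e^{-2ix|\alpha|^2-(\Sigma^2+\kappa^2)x^2/2}.
\end{equation}
Multiply by $e^{ix\varpi}$ and use $\varpi-2|\alpha|^2=-4\eta au-2\zeta^2$. By \eqref{Phi}, for $|x|\le2$ the exponents then differ from $\Psi_1$ and $\Psi_2$ by at most
\[
C(1+\zeta^2)\big(|x|+\eps a|x|+ax^2+\eps^2\nu x^2+\eps\nu|x|^3+\nu x^4\big).
\]
The derivatives of the differences obey the same bound divided by $|x|$. Thus \eqref{hyp} holds for each of the two pairs with $K=O(\nu^{-1/6})$, and \eqref{central} applies. The revivals and the classical tail tend to zero by Sec.~\ref{upper}. So do the products of \eqref{models} with $1-\chi$, by \eqref{env}. Equation \eqref{env} also allows $\nu/\Sigma^3$ and $\kappa/\Sigma$ to be replaced by their limits.

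Define
\begin{equation}\label{V}
V_\tau[p](\alpha)=\int p(y)\,\G\big(\alpha e^{i\tau(2|\alpha|^2+\Sigma y)}\big)\,dy .
\end{equation}
Equation \eqref{rep} now shows that
\begin{equation}\label{approx}
\sup_\tau\|W_\tau-V_\tau[p_Q]\|_1\to0,\qquad\sup_\tau\|f_\tau-V_\tau[p_L]\|_1\to0 .
\end{equation}
Here $p_L$ is the centered Gaussian density of variance $1+\gamma^2$, and $p_Q$ is defined by
\[
\int p_Q(y)e^{-i\xi y}dy=e^{-\xi^2/2-2i\xi^3/3\lambda^3}.
\]
A shift of the contour in the inverse transform gives
\begin{equation}\label{airy}
p_Q(y)=\ell\,\exp\Big(\frac{\ell^6}{12}-\frac{\ell^3y}{2}\Big)\,\mathrm{Ai}\Big(\frac{\ell^4}{4}-\ell y\Big),\qquad\ell=2^{-1/3}\lambda .
\end{equation}
At all times, then, the quantum oscillator behaves as a classical one whose random frequency shift has a distribution with negative values. Airy profiles are familiar from semiclassical Wigner functions \cite{berry} and from the mean-field stage of Kerr dynamics \cite{raza}. The new feature of \eqref{approx} is that the error is controlled on the whole time axis.

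For any real integrable $p$,
\begin{equation}\label{plateau}
\|V_\tau[p]\|_1\le\int|p|\,dy,\qquad\text{with equality in the limit if }\ \nu^{-5/6}\ll\tau\ll\nu^{-1/3}.
\end{equation}
The inequality is clear. To prove the equality, undo the area-preserving twist $\alpha\mapsto\alpha e^{2i\tau|\alpha|^2}$ and integrate against $\varphi(-\theta/\tau\Sigma)$, where $\varphi$ is continuous, compactly supported, and bounded by one. The angular width of $\G$ is $O(1/a)$, and $1/a\ll\tau\Sigma\ll1$ in the stated range. By dominated convergence the integral tends to $\int p\varphi\,dy$. The supremum over $\varphi$ is $\int|p|\,dy$.

The discrepancy can be seen without tomography. At $\tau=\nu^{-5/6}$ put $\alpha'=\alpha e^{2i\nu\tau}$ and consider the quadrature
\begin{equation}\label{X}
X=\mathrm{Im}\,\alpha'+4\nu^{1/6}(\mathrm{Re}\,\alpha'-a).
\end{equation}
In \eqref{V}, an initial point $a+u+iw$ with shift $y$ arrives at $\alpha'=(a+u+iw)e^{-i\phi}$. For fixed $u$, $w$, and $y$,
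\[
\phi=\tau(4au+2\zeta^2+\Sigma y)=4\nu^{-1/3}u+\nu^{-1/2}[\lambda y+o(1)],
\]
and therefore
\[
\mathrm{Im}\,\alpha'=w-4\nu^{1/6}u-\lambda y+o(1),\qquad\mathrm{Re}\,\alpha'-a=u-8\nu^{-1/6}u^2+O(\nu^{-1/3}).
\]
Hence $X\to w-32u^2-\lambda y$. By \eqref{approx} and dominated convergence,
\[
\int e^{iX}(W_\tau-f_\tau)\,d^2\alpha\ \to\ \frac{e^{-1/8}}{\sqrt{1+16i}}\;e^{-\lambda^2/2}\Big(e^{-2i/3}-e^{-\gamma^2\lambda^2/2}\Big).
\]
The last bracket has modulus at least $\sin\frac23$. Applying \eqref{plateau} to $p_Q-p_L$ and to $p_Q$, one arrives at the following statement.

\medskip\noindent{\bf Result 3.} {\em In the limit \eqref{scaling},
\begin{equation}\label{exact}
\Delta\to\int|p_Q-p_L|\,dy,\qquad\sup_\tau\big(\|W_\tau\|_1-1\big)\to\int|p_Q|\,dy-1>0 .
\end{equation}
Both values are approached throughout $\nu^{-5/6}\ll\tau\ll\nu^{-1/3}$. At $\tau=\nu^{-5/6}$, the quantum and classical distributions of the quadrature \eqref{X} are eventually at $L^1$ distance greater than $0.13\,e^{-\lambda^2/2}$.}

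\medskip
The second limit in \eqref{exact} is the Wigner negativity. It is positive because the Airy function changes sign. For finite $\lambda$, therefore, no probability density approximates $W_\tau$ at these times, and a different choice of classical reservoir cannot restore the correspondence.

\subsection{Other anharmonic oscillators}

The exponent $1/3$ is not peculiar to the quartic term. Take $\eps=0$ and replace $\omega_sI+g_sI^2$ in \eqref{H} by a fixed real polynomial $h(I)$. Keep $I_0=\hbar\nu$ fixed, assume $h''(I_0)\ne0$, and set $g_s=|h''(I_0)|/2$. The symmetry $p\to-p$, $h\to-h$ allows one to take $h''(I_0)>0$. Constants may now depend on $h$ and $I_0$.

The Taylor polynomial of order two at $I_0$ is a quartic oscillator. Put $z=(n+\frac12-\nu)/a$, and define $z'$ in the same way from $n'$. The higher terms $h_k(I-I_0)^k$ multiply \eqref{rho} by $e^{-ixP(z,z')}$, where
\[
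P(z,z')=\sum_{k\ge3}\frac{h_kI_0^{k-2}}{g_s}\,a^{3-k}\,\frac{z^k-z'^k}{z-z'}
\]
is a real polynomial with bounded coefficients. It will be shown that, for $\sigma^3\ge\nu$, these terms change $f_\tau$ and $W_\tau$ by at most $C/\sigma$ in $L^1$, uniformly in $\tau$.

Classically they shift the Gaussian variable $Y$ by $P(z,z)$, where now $z=(|\alpha|^2-\nu)/a=2u+\zeta^2/a$. The change in $f_\tau$ is thus at most $\sigma_L^{-1}\int|P|\,\G\,d^2\alpha\le C/\sigma$.

In the quantum case write $e^{-ixP}=\sum_{j=0}^{12}(-ixP)^j/j!+O(|xP|^{13})$. Consider the remainder first. Multiplication of a Wigner function by $\alpha$ corresponds to half the anticommutator with the annihilation operator. The Wigner function $W_{nn'}$ of $|n\rangle\langle n'|$ therefore obeys
\[
\|W_{nn'}\|_1\le C\|(1+|\alpha|^2)W_{nn'}\|_2\le C(1+n)(1+n').
\]
The Cauchy--Schwarz inequality and the moments of the Poisson distribution give
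\[
\sum_nc_n(1+n)(1+|z|)^k\le C\Big[\sum_nc_n^2(1+n)^4(1+|z|)^{2k}\Big]^{1/2}\le C_k\nu^2 .
\]
Since $|x|^{13}e^{-\sigma^2x^2/2}\le C\sigma^{-13}$, the remainder contributes at most $C\nu^4\sigma^{-13}\le C/\sigma$.

For the terms $1\le j\le12$, consider the operator with elements $c_nc_{n'}e^{-ia(x_1z+x_2z')}$. On it, $z$ and $z'$ act as $(i/a)\partial_{x_1}$ and $(i/a)\partial_{x_2}$. By \eqref{dyad} its Wigner function is $(2/\pi)e^Z$, with
\[
Z=i(\nu-\tfrac12)(x_1+x_2)-\nu-\nu e^{-i(x_1+x_2)}-2|\alpha|^2+2a(\alpha^*e^{-ix_1}+\alpha e^{-ix_2}).
\]
At $x_1=x_2=x$ this Wigner function equals $e^{2i\nu x}Q_x$, and
\[
\partial_{x_1}Z=i\big[\nu(1-e^{-ix})^2-\tfrac12-2a(\alpha^*-a)e^{-ix}\big].
\]
The same formula holds for $\partial_{x_2}Z$ with $\alpha$ in place of $\alpha^*$, and higher derivatives are $O(\nu(1+\zeta))$. On the diagonal, each derivative of order $k\ge1$, divided by $a^k$, is thus $O(\Lambda^2)$ and has $x$ derivative $O(\sigma\Lambda)$. The $j$th term has as its symbol $x^je^{-\sigma^2x^2/2}Q_x$ times a polynomial in these quantities. For $\eps=0$ one has $\Sigma=\sigma$, and the bounds on $F_1$ and $\partial_x\Psi_1$ in \eqref{hyp} hold for all real $x$, by \eqref{Qmod} and \eqref{Phi}. Equation \eqref{env} bounds the term by $C\sigma^{-j}$, which proves the claim.

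The claim transfers Result 3 and the sufficiency of \eqref{new} to $h$. For necessity, suppose that $\Delta\to0$, and raise the temperature until $\sigma$ becomes $\sigma'=\max\{\sigma,\nu^{1/3}\}$. By monotonicity the distance still tends to zero, and by the claim so does that of the quartic oscillator. Result 2 then gives $\sigma'\gg\nu^{1/3}+\kappa$, so that eventually $\sigma'=\sigma$.

\medskip\noindent{\bf Result 4.} {\em For $\eps=0$ and every real polynomial $h$ with $h''(I_0)\neq0$, condition \eqref{new} is necessary and sufficient for $\Delta\to0$, and Result 3 holds unchanged.}

\subsection{Markovian dephasing}

Finally, return to the quartic oscillator with $\eps=0$, and replace the reservoir by the term $-\frac\Gamma2[\hat n,[\hat n,\hat\rho]]$ in $\partial_\tau\hat\rho$. Its classical counterpart is $\frac\Gamma2\partial_\theta^2f$. Both produce a Gaussian rotation of variance $\Gamma\tau$. At each time the distributions are therefore those studied above, with $\kappa=0$ and $\sigma^2=\Gamma/\tau$.

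Let $\Delta_*$ be the supremum of the distance over $0\le\tau\le\tau_*$, where $(\Gamma\nu)^{-1}\le\tau_*\le\infty$. Put $\tau_1=\min\{\tau_*,1/\Gamma\}$ and $\xi=\sqrt{\tau_1/\Gamma}$.

For the upper bound one may assume $E(\xi)\le1$. If $\tau\le\tau_1$, then $\sigma\ge1/\xi$, and \eqref{up} bounds the distance by $CE(\xi)$. Later times occur only if $\xi=1/\Gamma$, and they satisfy $\Gamma\tau\ge1$. The bound $\|Q_x-L_x\|_1\le CE(|x|)$ holds for all $x$, by \eqref{one}, complex conjugation, and $\|Q_x\|_1=\|L_x\|_1=1$. Summing the harmonics gives
\[
\|W_\tau-f_\tau\|_1\le C\sum_{m\ge1}e^{-\Gamma\tau m^2/2}E(m\tau)\le Ce^{-\Gamma\tau/2}E(\tau)\le CE(1/\Gamma).
\]

For the lower bound take $m=\lfloor(\Gamma\tau_1)^{-1/2}\rfloor$, so that $1\le m\le a$. For $\tau\le\tau_1$ this harmonic is damped by a factor no smaller than $e^{-1/2}$, while $x=m\tau$ covers the interval $(0,\xi/2]$. Equation \eqref{one} then gives $\Delta_*\ge c\min\{1,E(\xi)\}$.

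\medskip\noindent{\bf Result 5.} {\em For Markovian dephasing, $\nu\ge\nu_0$, and $(\Gamma\nu)^{-1}\le\tau_*\le\infty$,}
\begin{equation}\label{markov}
\min\{1,\Delta_*\}\asymp\min\{1,\ \nu\xi^3+\xi\},\qquad\xi=\min\left\{\sqrt{\frac{\tau_*}{\Gamma}},\ \frac1\Gamma\right\}.
\end{equation}

In physical units the angular variance is $2Dt$, with $2D=\hbar g_s\Gamma$. For $2Dt_*\le1$ the term $\nu\xi^3$ equals $I_0g_s^3\hbar^2(t_*/2D)^{3/2}$. The combination $\hbar^2D^{-3/2}$ of Refs.~\cite{toscano,hrr,threshold} thus also governs this degenerate diffusion, here with matching bounds and a time-independent Hamiltonian. The growth stops at $t_*\sim1/D$, and correspondence at all times holds if and only if
\begin{equation}
D\gg g_sI_0^{1/3}\,\hbar^{2/3}.
\end{equation}

\section{Summary}

For a coherent state of a quartic oscillator under thermal phase damping, the largest distance between the quantum and Liouvillian distributions has been determined up to absolute constants. The comparison covers all times and all bounded phase space functions, whereas that of Ref.~\cite{angelo} concerned centroids and variances. It rests on writing both solutions as superpositions of rigidly rotating components, which removes the time from the estimates.

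The resulting criterion \eqref{iff} separates the roles of the reservoir and of the apparatus. Decoherence must suppress the revivals at every resolution up to the size of the orbit. When the resolution is of order $\hbar\nu^{-1/3}$ or finer, it must also erase an Airy structure, and this raises the required temperature from \eqref{old} to \eqref{new}. When the resolution is coarse enough, a cold but strongly coupled reservoir can suffice. At the threshold the distance has the exact limit \eqref{exact}. At perfect resolution this limit is common to all polynomial Hamiltonians $h(I)$ with nonvanishing anharmonicity.

For Markovian dephasing the all-time threshold is $D\sim\hbar^{2/3}$. All of these results use the conservation of the action. They do not settle the question of correspondence at all times for chaotic or dissipative motion.

\end{document}
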